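\documentclass[pra,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Stability charts of one- and two-dimensional spin-orbit-coupled solitons under nonlinearity management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability of spin-orbit-coupled solitons when the relative strength of the cross-attraction, $\gamma$, oscillates slowly near $\gamma=1$. This problem was previously studied numerically, in one dimension (1D). We prove that, in the full Gross-Pitaevskii system, semi-dipoles and mixed modes of any norm are governed by two Hill equations with opposite, explicitly known coefficients. Where the Hill equation is stable, the soliton survives for a time exponentially long in the inverse management frequency. Where it is unstable, perturbations grow exponentially. For harmonic management, the bistability region is the stability diagram of the quadrupole mass filter, and the reported instability troughs and stability tongue are reproduced without adjustable parameters. We also solve the 2D problem for norms close to the Townes value. The 2D mixed mode again obeys a Hill equation, but the semi-vortex is stable for every waveform. In particular, the 2D system is bistable even without management, for $\gamma$ slightly above $1$.
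\end{abstract}

\maketitle

\section{Introduction}

Spin-orbit coupling (SOC) can be engineered in binary Bose-Einstein condensates \cite{Lin}. Together with attractive interactions, it supports solitons with an internal structure, both in 1D \cite{Achilleos} and in 2D \cite{SLM}. The 2D solitons are semi-vortices (SVs) and mixed modes (MMs), and their 1D analogs are semi-dipoles (SDs) and MMs. The competition between the species is controlled by the ratio $\gamma$ of the cross- and self-attraction. According to Ref.~\cite{SLM}, the SV is the ground state at $\gamma<1$, the MM is the ground state at $\gamma>1$, and the species which is not the ground state is unstable. At $\gamma=1$ the two belong to one degenerate family \cite{Chen,Inui}. Recently, Inui \cite{Inui} proved the existence of SVs and the stability of the set of ground states, leaving the stability of the SV itself open.

Sakaguchi and Malomed \cite{SM} asked what happens if $\gamma$ oscillates periodically near $1$. Their 1D simulations, reported for norm $N=3$, revealed a region of SD-MM bistability, instability troughs, and narrow stability tongues. They attributed the troughs to resonances with a numerically measured internal mode, and suggested a nonlinear resonance as the origin of the tongues. They proposed the 1D system as an emulator of the 2D one, whose stability chart was left as an open problem. We are not aware of a later solution in either dimension. Related studies concern a modulated Raman coupling \cite{Abd}, and the management of 2D vector solitons without SOC \cite{Abd2}.

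Here we derive the stability charts near $\gamma=1$ and prove that they hold for the full field equations. In 1D they are obtained in closed form, for all norms, SOC strengths and analytic waveforms. In 2D they are obtained near the Townes limit, where they turn out to differ qualitatively from the 1D chart.

Several earlier ideas enter the analysis. The coupling of a soliton's pseudospin to its motion was described variationally in Ref.~\cite{Wen}. Stabilization of the Kapitza type \cite{Kapitza} is known for scalar solitons in oscillating potentials \cite{AG}. The Mathieu instability of trapped scalar solitons was treated in Ref.~\cite{Salem}, by means of estimates valid for logarithmically long intervals of the slow time. Our proofs use modulation theory \cite{Weinstein,FGJS}, the energy-momentum method \cite{GSS}, Krein's definiteness argument \cite{YS}, and the exponentially accurate separation of slow and fast motions in analytic systems \cite{Neishtadt,Nenciu}.

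Section II introduces the model and analyzes the static solitons. The stability theorems and the resulting charts are presented in Section III, and the proofs are given in Sections IV and V. Section VI states what remains open.

\section{The model and analytical results for static solitons}

\subsection{The model}

In dimension $d=1$ or $2$, the spinor $\phi=(\phi_+,\phi_-)^T$ obeys \cite{SLM,SM}
\begin{equation}
i\partial_t\phi=-\frac12\nabla^2\phi+\lambda\sum_{j=1}^d\Gamma_j\partial_j\phi-
\begin{pmatrix}(|\phi_+|^2+\gamma|\phi_-|^2)\phi_+\\ (|\phi_-|^2+\gamma|\phi_+|^2)\phi_-\end{pmatrix},
\qquad \Gamma_1=i\sigma_y,\quad \Gamma_2=-i\sigma_x,
\label{GP}
\end{equation}
with $\lambda>0$. We write the management as
\begin{equation}
\gamma(t)=1+\omega^2g(\tau),\qquad \tau=\omega t,
\label{gamma}
\end{equation}
where $g$ is $2\pi$-periodic, with mean value $\bar g$. The harmonic format of Ref.~\cite{SM}, $\gamma=\gamma_0-\gamma_1\sin\omega t$, corresponds to $g=(\gamma_0-1-\gamma_1\sin\tau)/\omega^2$. Dots and primes denote derivatives with respect to $t$ and $\tau$.

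We use the real inner product $\langle u,v\rangle=\mathrm{Re}\int u^\dagger v$. The corresponding gradient is denoted by $D$, and the Sobolev $H^s$ norm by $\|\cdot\|_s$. Equation (\ref{GP}) then reads $i\dot\phi=DE+(\gamma-1)DW$, with
\begin{equation}
E=\int\Big(\frac14|\nabla\phi|^2+\frac\lambda2\sum_j\phi^\dagger\Gamma_j\partial_j\phi-\frac14|\phi|^4\Big),\qquad
W=-\frac12\int|\phi_+|^2|\phi_-|^2 .
\end{equation}
For any $\gamma(t)$, it conserves the charges
\begin{equation}
C_a=\tfrac12\langle P_a\phi,\phi\rangle,\qquad P_0=1,\quad P_j=-i\partial_j ,
\end{equation}
which are one half of the norm $N$ and of the momentum. Initial data are taken in $H^2$. The solution then stays in $H^2$ as long as its $H^1$ norm is bounded (in 2D, by the Brezis-Gallou\"et argument \cite{BG}), which justifies the energy identities used below.

\subsection{The four solitons at $\gamma=1$}

Stationary states $e^{i\beta t}q$ at $\gamma=1$ are critical points of $S=E+\beta C_0$. Let $T\phi=\Gamma_1\phi^*$. This antilinear map commutes with $\Gamma_j\partial_j$, and satisfies $T^2=-1$ and $\phi^\dagger T\phi=0$. Therefore
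\begin{equation}
\phi\to a\phi+bT\phi,\qquad |a|^2+|b|^2=1,
\label{Kr}
\end{equation}
preserves $|\phi|^2$ and $E$, and maps stationary states to stationary states (cf. Refs.~\cite{Chen,Inui}).

In 1D, the substitution $\phi\to e^{\lambda\Gamma_1x}\phi$ removes the SOC at $\gamma=1$ (cf. Ref.~\cite{KKZ}). This gives the exact solitons
\begin{equation}
q^{\vartheta}=Q(x)\begin{pmatrix}\cos(\lambda x+\vartheta)\\-\sin(\lambda x+\vartheta)\end{pmatrix},\qquad
Q=\frac N2\,\mathrm{sech}\frac{Nx}{2},\qquad \beta=\frac{N^2}{8}+\frac{\lambda^2}{2}.
\label{q1}
\end{equation}
The SD has $\vartheta=0$, and the MM has $\vartheta=-\pi/4$.

In 2D, let $Q$ be the Townes profile, $-\frac12\nabla^2Q+\beta Q=Q^3$. It has norm $N_T$, and $\int Q^4=2\beta N_T$. The SV is the solution $q_{\rm SV}=(f_1(r),f_2(r)e^{i\chi})^T$, with real $f_{1,2}$ and polar coordinates $(r,\chi)$, which tends to $(Q,0)^T$ as $\lambda\to0$. The MM is $(q_{\rm SV}-Tq_{\rm SV})/\sqrt2$. \emph{In 2D we always assume that $\lambda^2/\beta$ is fixed and sufficiently small.} By Eq.~(\ref{NT}) below, this covers an interval of norms $N_*<N<N_T$ for any given $\lambda$.

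Each of the four solitons is invariant under a reflection $R$ which is a symmetry of Eq.~(\ref{GP}) and anticommutes with $T$. For the SD and SV, $R\phi=\sigma_z\phi(-\mathbf{x})$. For the MMs, $R$ is $\sigma_x$ combined with $x_1\to-x_1$. The words ``even'' and ``odd'' refer to $R$. The generators commuting with $R$, which we call even, are $P_0$ and, for the 2D MM, also $P_2$.

\subsection{The Hessian and the soft mode}

Let $L=D^2S(q)$. Let $Y$ be the orthogonal complement of all vectors $P_aq$ and $iP_aq$, let $\Pi$ be the orthogonal projector onto $Y$, and let $L_Y=\Pi L|_Y$. Note that $\Pi$ commutes with $i$, and that $\langle P_aq,iP_bq\rangle=0$.

\begin{lemma}
For each of the four solitons, the essential spectrum of $L$ is strictly positive, and $\ker L$ is spanned by the vectors $iP_aq$ and the odd vectors $Tq$, $iTq$. Moreover, $L_Y\ge0$.
\begin{itemize}
\item[(i)] For the SV, $\ker L_Y=\{0\}$.
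\item[(ii)] For the SD and both MMs, $\ker L_Y$ is spanned by the odd vector $z=\Pi Tq$, and $Lz=0$. There is $y\in Y$ with $L_Yy=iz$. The number $m=\langle iz,y\rangle$ equals $N/(2\lambda^2)$ in 1D, and $N(1+O(\lambda))/(2\lambda^2)$ in 2D.
\end{itemize}
\end{lemma}

\emph{Proof.} The essential spectrum is $[\beta-\lambda^2/2,\infty)$. We use the known properties of the scalar operators $L_+$ and $L_-$, which act on real and imaginary perturbations of $Q$ \cite{Weinstein,Kwong}. The former has one negative eigenvalue and the kernel $\mathrm{span}\{\partial_jQ\}$. The latter is nonnegative, has the kernel $\mathrm{span}\{Q\}$, and satisfies $L_-(x_jQ)=-\partial_jQ$.

\emph{Spectrum.} In 1D, $L$ is unitarily equivalent to $L_+\oplus L_-\oplus L_-\oplus L_-$. Hence it has one negative eigenvalue and the stated kernel. Also $\partial_\beta C_0>0$, by Eq.~(\ref{q1}).

In 2D, the linearization at $\lambda=0$ within the SV ansatz consists of $L_+$ on radial functions and $L_-$ on functions with unit vorticity. Both are invertible, so $q_{\rm SV}$ exists and is analytic in $(\lambda,\beta)$. At $\lambda=0$, $L$ has one negative eigenvalue and a five-dimensional kernel. For small $\lambda$, phase shifts, translations and Eq.~(\ref{Kr}) supply five independent zero modes. Thus the kernel is as stated, and there is still one negative eigenvalue. Equation (\ref{Kr}) transfers these facts to the MM.

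To find $\partial_\beta C_0$ in 2D, take $\tilde q=\tilde Q(r)(\cos\lambda r,-e^{i\chi}\sin\lambda r)^T$, where $\tilde Q$ is the Townes profile with $\beta$ replaced by $\beta-\lambda^2$. With $\ell=\lambda\cos\lambda r-r^{-1}\sin\lambda r=O(\lambda^3r^2)$, substitution gives
\begin{equation*}
DS(\tilde q)=\frac{\tilde Q}{2}\begin{pmatrix}\lambda\ell\\ (\ell/r-\lambda^2\sin\lambda r)e^{i\chi}\end{pmatrix},\qquad
S(\tilde q)=\frac{(\beta-\lambda^2)N_T}{2}+\frac14\int\tilde Q^2(\lambda^2\sin^2\lambda r+\ell^2).
\end{equation*}
Hence $q_{\rm SV}-\tilde q=O(\lambda^3)$ and $S(q_{\rm SV})-S(\tilde q)=O(\lambda^6)$. By analyticity, the expansions may be differentiated in $\beta$. Put $M=\int r^2Q^2$, which is proportional to $1/\beta$. Since $C_0=\partial_\beta S$, we obtain
\begin{equation}
N=N_T-\frac{\lambda^4M}{2\beta}+O(\lambda^6),\qquad
\partial_\beta C_0=\frac{\lambda^4M}{2\beta^2}+O(\lambda^6)>0,\qquad
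F\equiv\int f_1^2=N_T-\lambda^2M+O(\lambda^4).
\label{NT}
\end{equation}

In both dimensions $L\partial_\beta q=-q$, so $\langle L\partial_\beta q,\partial_\beta q\rangle=-\partial_\beta C_0<0$. The space $q^\perp$ is the $L$-orthogonal complement of this negative direction. Since $L$ has only one negative eigenvalue, its quadratic form is nonnegative on $q^\perp$ and vanishes there only on $\ker L$. Thus $L_Y\ge0$ and $\ker L_Y=Y\cap\ker L$.

\emph{Momentum constraint.} It remains to find the complex numbers $c$ for which $\langle P_jq,cTq\rangle=0$ for all $j$. Pairing the stationary equation with $ix_jq$ gives $C_j=-(\lambda/2)\langle i\Gamma_jq,q\rangle$. For the 2D state $aq_{\rm SV}+bTq_{\rm SV}$, this yields
\begin{equation}
C_2-iC_1=\lambda F\,a^*b .
\label{mom}
\end{equation}
At the SV, $(a,b)=(1,0)$, the derivative of Eq.~(\ref{mom}) along $cTq$ is $\lambda Fc$. This vanishes only for $c=0$, which proves (i). At the MM, $(a,b)=(1,-1)/\sqrt2$, the derivative gives
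\begin{equation}
\langle P_1q,cTq\rangle=-\lambda F\,\mathrm{Im}\,c,\qquad \langle P_2q,cTq\rangle=0 .
\label{PT}
\end{equation}
The first relation also holds in 1D, with $F=N$, by Eq.~(\ref{q1}). So exactly the real $c$ are allowed, which gives $z$.

By Eq.~(\ref{PT}), the odd vector $v_*=iTq+NP_1q/(\lambda F)$ is orthogonal to $\ker L$. Solve $Ly=v_*$, adding multiples of $iTq$ and $\partial_1q$ to place $y$ in $Y$. Then $L_Yy=\Pi v_*=iz$ and $m=\langle L^{-1}v_*,v_*\rangle$. In 1D, $\lambda v_*$ is $-i\partial_1Q$ times a real unit spinor, after the gauge transformation. In 2D the same holds up to $O(\lambda)$. Finally, $\langle L_-^{-1}\partial_1Q,\partial_1Q\rangle=\frac12\int Q^2$. $\square$

In particular, $L_Y$ is invertible on even functions. So there is an even $\psi^*$ and a unique vector $\nu^*$ such that
\begin{equation}
L\psi^*+DW(q)+\nu^*\!\cdot Pq=0,\qquad \langle P_aq,\psi^*\rangle=0,
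\label{resp}
\end{equation}
where only even generators enter the sum. In case (ii), put $q_s=q\cos s+Tq\sin s$, and define
\begin{equation}
\kappa_0=\frac1m\,\partial_s^2W(q_s)\big|_{s=0},\qquad
\kappa_1=\frac1m\,\partial_s^2(W+\nu^*\!\cdot C)(q_s)\big|_{s=0}.
\label{k01}
\end{equation}

\begin{lemma}
In 1D, $\kappa_0=\kappa_1=\kappa$ for the MM and $\kappa_0=\kappa_1=-\kappa$ for the SD, where
\begin{equation}
\kappa=\frac{4\pi\lambda^3(N^2+16\lambda^2)}{3N\sinh(4\pi\lambda/N)} .
\label{kappa}
\end{equation}
For the 2D MM, $\kappa_0=4\lambda^2\beta\,(1+O(\lambda))$ and $\kappa_1=2\lambda^2\beta\,(1+O(\lambda))$.
\end{lemma}

\emph{Proof.} The charge $C_0$ is constant along $q_s$, so $\nu_0^*$ does not contribute. In 1D, $q_s=q^{\vartheta+s}$, and
\begin{equation}
W(q^\vartheta)=\mathrm{const}+\frac{I}{16}\cos4\vartheta,\qquad
I=\int Q^4\cos(4\lambda x)\,dx=\frac{2\pi\lambda(N^2+16\lambda^2)}{3\sinh(4\pi\lambda/N)} .
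\label{W1}
\end{equation}
This gives Eq.~(\ref{kappa}), with $\kappa=I/m$.

In 2D, let $\simeq$ denote equality up to a factor $1+O(\lambda)$. We have $W(q_s)=-\frac14\beta N_T\cos^22s+O(\lambda)$, so $\partial_s^2W\simeq2\beta N$, which gives $\kappa_0$. Equation (\ref{resp}) reads $\Xi\nu^*=-w$, with $\Xi_{ab}=\langle L^{-1}P_aq,P_bq\rangle$, $w_a=\langle L^{-1}P_aq,DW\rangle$, and $a,b\in\{0,2\}$. Equation (\ref{mom}) gives $C_2(q_s)=-\frac12\lambda F\cos2s$. Using $L\partial_\beta q=-q$ and Eq.~(\ref{NT}), we find
\begin{equation*}
\Xi_{00}\simeq-\frac{\lambda^4M}{2\beta^2},\quad
\Xi_{02}=-\partial_\beta C_2\simeq\frac{\lambda^3M}{2\beta},\quad
\Xi_{22}\simeq\frac N2,\quad
w_0=-\partial_\beta W\simeq\frac N4,\quad w_2=O(1).
\end{equation*}
Therefore $\nu_2^*=(\Xi_{02}w_0-\Xi_{00}w_2)/\det\Xi\simeq-\beta/(2\lambda)$. Then $\nu_2^*\partial_s^2C_2=2\lambda F\nu_2^*\simeq-\beta N$, which gives $\kappa_1$. $\square$

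\section{Results: stability regions under the management}

\subsection{The theorems}

To the SD and to each MM we assign the Hill equation
\begin{equation}
\alpha''+K(\tau)\alpha=0,\qquad K=\kappa_0\bar g+\kappa_1(g-\bar g).
\label{Hill}
\end{equation}
In 1D, $K=\kappa g$ for the MM and $K=-\kappa g$ for the SD. The equation is called elliptic if the trace of its monodromy matrix has modulus less than $2$, and hyperbolic if the modulus exceeds $2$.

\begin{theorem}
Let $q$ be one of the four solitons, and let $g$ be real-analytic. There are constants $c,C,\omega_*>0$ such that, for $0<\omega<\omega_*$, there is an even, $2\pi$-periodic profile $\Psi(\tau)=q+O(\omega^2)$ with the following properties. For a solution of Eq.~(\ref{GP}), put
\begin{equation*}
\dist(t)=\inf_{\theta_0,\,\boldsymbol\xi}\big\|\phi(t)-e^{i\theta_0}\Psi(\omega t,\cdot-\boldsymbol\xi)\big\|_1 ,
\end{equation*}
and let $e^{-c/\omega}\le\delta\le\omega^4$.
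\begin{itemize}
\item[(a)] Suppose that $q$ is the SV, or that Eq.~(\ref{Hill}) is elliptic. Then $\dist(0)\le\delta$ implies $\dist(t)\le\delta^{1/2}$ for $0\le t\le c\,\delta^{-1/4}$.
\item[(b)] Suppose that Eq.~(\ref{Hill}) is hyperbolic. Then there is a solution with $\dist(0)\le\delta$ and $\dist(t)\ge c\,\omega^2$ at some $t\le C\omega^{-1}\ln(1/\delta)$.
\item[(c)] Suppose that $g$ is constant, and that $q$ is the SV or $K>0$. Then $\Psi$ is an exact stationary soliton, and it is orbitally stable for all times: $\sup_t\dist(t)\le C_\omega\,\dist(0)$ whenever $\dist(0)$ is small enough.
\end{itemize}
\end{theorem}

The perturbations need not have any symmetry. For $\delta=e^{-c/\omega}$, the lifetime in (a) is exponentially long in $1/\omega$, whereas the escape time in (b) is $O(\omega^{-2})$. For harmonic management, the constants are locally uniform in the coefficients of $g$.

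In 1D we can also follow much larger perturbations. The stripe phase $\vartheta$ in Eq.~(\ref{q1}) behaves as a Kapitza pendulum, whose two equilibria are the SD and the MM.

\begin{theorem}
Let $d=1$, $g\in C^1$, and let $\omega$ be small. Suppose that $\|\phi(0)-q^{\vartheta_0}\|_1\le\omega$ for some $\vartheta_0$. Then, for $0\le\tau\le1/\omega$, the solution is within $C\omega(1+\tau)^{1/2}$ of $q^{\vartheta(\tau)}$ in $H^1$, up to a phase and a translation, where
\begin{equation}
\vartheta'=s+O\big(\omega(1+\tau)\big),\qquad s'=\frac\kappa4\,g(\tau)\sin4\vartheta+O\big(\omega(1+\tau)^{1/2}\big).
\label{pend}
\end{equation}
Let $q$ be the SD or the MM.
\begin{itemize}
\item[(a)] In the elliptic case, data within $O(\omega^2)$ of $q$ stay within $O(\omega^{1/3})$ of its orbit for $\tau\le\omega^{-1/3}$.
\item[(b)] In the hyperbolic case, some data within $O(\omega)$ of $q$ reach a distance from its orbit which does not depend on $\omega$, at $\tau=O(\ln(1/\omega))$.
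\end{itemize}
\end{theorem}

Part (a) includes the inputs used in Ref.~\cite{SM}, which are the static solitons at $\gamma=\gamma_0$.

\subsection{The 1D chart}

For harmonic management, Eq.~(\ref{Hill}) is the Mathieu equation,
\begin{equation}
\alpha''\pm\tfrac14(A-2B\sin\tau)\alpha=0,\qquad
A=\frac{4\kappa(\gamma_0-1)}{\omega^2},\quad B=\frac{2\kappa\gamma_1}{\omega^2},
\label{Mathieu}
\end{equation}
with the upper sign for the MM and the lower sign for the SD. Let $a_n(B)$ and $b_n(B)$ be the Mathieu characteristic values \cite{DLMF}. By Theorem 1, for fixed $(A,B)$ and small $\omega$, the MM is stable if $A$ lies in one of the bands $(a_n,b_{n+1})$, $n\ge0$. The SD is stable if $-A$ does. Each soliton is unstable outside the closure of its bands.

The same pair of conditions governs the two transverse motions of an ion in Paul's quadrupole mass filter \cite{Paul}. The bistability region is therefore the stability diagram of that device. Its main lobe is
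\begin{equation}
|A|<\min\{-a_0(B),\,b_1(B)\},\qquad 0<B<0.908 .
\label{lobe}
\end{equation}
For small $B$ we have $a_0\approx-B^2/2$, and Eq.~(\ref{lobe}) becomes
\begin{equation}
|\gamma_0-1|<\frac{\kappa\gamma_1^2}{2\omega^2}.
\end{equation}
The apex of the lobe, $(|A|,B)=(0.237,0.706)$, gives its largest width at a given amplitude: $|\gamma_0-1|<0.168\,\gamma_1$, attained at $\omega^2=2.83\,\kappa\gamma_1$. This width does not depend on $N$ or $\lambda$. There are also infinitely many further bistability windows at $\gamma_0=1$. Indeed, every band crosses $A=0$, because $a_n<b_{n+1}$, $a_n(0)=n^2$, and $a_n\to-\infty$ as $B\to\infty$.

For the parameters of Ref.~\cite{SM}, $N=3$ and $\lambda=1$, Eq.~(\ref{kappa}) gives $\kappa=1.059$. The table compares Eq.~(\ref{Mathieu}), evaluated with the standard characteristic values, with the frequencies quoted in that work.

\begin{center}
\begin{tabular}{lccc}
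\hline\hline
Feature & $(\gamma_0,\gamma_1)$ & Eq.~(\ref{Mathieu}) & Ref.~\cite{SM}\\ \hline
MM internal mode, $\sqrt{\kappa(\gamma_0-1)}$ & $(1.1,\,0)$ & $0.325$ & $0.34$\\
MM main trough, $b_1<A<a_1$ & $(1.1,\,0.05)$ & $0.568$--$0.729$ & $0.585$--$0.785$\\
MM second trough, $b_2<A<a_2$ & $(1.1,\,0.05)$ & $0.309$--$0.329$ & contains $0.335$\\
SD stability tongue, $a_1<-A<b_2$ & $(0.95,\,0.12)$ & $0.266$--$0.290$ & $0.265$--$0.295$\\
\hline\hline
\end{tabular}
\end{center}

The differences are about $7\%$ or less, although the theorems do not guarantee that these frequencies are small enough. The last line identifies the reported tongue with the second stability band of the linear Mathieu equation, so no nonlinear resonance is needed to explain it.

\subsection{The 2D chart}

The 2D MM obeys Eq.~(\ref{Mathieu}) with the upper sign and with
\begin{equation}
A=\frac{4\kappa_0(\gamma_0-1)}{\omega^2}\approx\frac{16\lambda^2\beta(\gamma_0-1)}{\omega^2},\qquad
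B=\frac{2\kappa_1\gamma_1}{\omega^2}\approx\frac{4\lambda^2\beta\gamma_1}{\omega^2}.
\end{equation}
For small $B$, the management stabilizes it down to $\gamma_0\approx1-\lambda^2\beta\gamma_1^2/(2\omega^2)$. The SV, on the other hand, is stable at every $(A,B)$. Hence the 2D bistability region consists of \emph{all} the stability bands of the MM.

Taking $g=1$ in Theorem 1(c), we find that \emph{the static SV and MM are both orbitally stable, for all times, in an interval $1<\gamma<\gamma_*$}. So, near the Townes limit, $\gamma=1$ is not a stability boundary of the SV. This does not conflict with the instability observed at $\gamma=2$ in Ref.~\cite{SLM}.

The difference between the dimensions comes from momentum conservation. In 1D, the SD can slide along the family (\ref{q1}) at constant momentum. In 2D, Eq.~(\ref{mom}) shows that the momentum changes in every direction of the degenerate family leading away from the SV. In this respect the 1D system does not emulate the 2D one.

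\section{Proof of Theorem 1}

We call a periodic family analytic and $O(\omega^k)$ if its Fourier coefficients satisfy $\sum_ne^{\varrho|n|}\|f_n\|=O(\omega^k)$. The width $\varrho>0$ is reduced finitely many times to absorb $\tau$-derivatives. We write $f=[f]_<+[f]_>$, where $[f]_<$ contains the harmonics $|n|\le c_0/\omega$, with a small fixed $c_0$. For an analytic family, $[f]_>=O(\epsilon)$, where $\epsilon=e^{-c_1/\omega}$ and $c_1>0$. The constant $c$ of the theorem is chosen so that $\epsilon\le\delta^2$. The imaginary unit of the complexified real space is denoted by $\jj$. The sign $\lesssim$ hides constants independent of $\omega$, $\delta$ and $t$.

\subsection{The managed soliton}

We construct $\Psi=q+\psi(\tau)$ and multipliers $\nu(\tau)$ such that
\begin{equation}
\mathcal R\equiv DG(\Psi)-i\omega\Psi'=O(\epsilon)\ \text{ in } H^4,\qquad G=S+\omega^2gW+\nu\cdot C .
\label{approx}
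\end{equation}
In this subsection, only even functions and even generators occur. We seek trigonometric polynomials $\psi$, $\nu$, $\tilde\nu$ of degree at most $c_0/\omega$, with $\psi\in H^6$, satisfying
\begin{equation}
L\psi-i\omega\psi'+\nu\cdot Pq+\tilde\nu\cdot iPq
=-\big[\omega^2gDW(q+\psi)+\nu\cdot P\psi+DS(q+\psi)-L\psi\big]_< .
\label{fix}
\end{equation}
We impose $\langle iP_aq,\psi\rangle=0$ and require $\nu$ to have zero mean. For the harmonics $0<|n|\le c_0/\omega$, we also impose
\begin{equation*}
\langle P_aq,\psi_n\rangle=-\big(C_a(\psi)\big)_n .
\end{equation*}

For $n=0$, the linear problem is invertible because the even part of $\ker L$ is spanned by the even vectors $iP_aq$. For $n\ne0$, it is invertible when the term $i\omega\psi'$ is omitted, because $L_Y$ is invertible on even functions. That term has norm at most $c_0$, so the inverse is bounded uniformly in $n$. The right-hand sides consist of an $O(\omega^2)$ forcing, terms with a factor $\omega^2$, and terms at least quadratic in the unknowns. The contraction principle in the weighted Fourier norm gives an analytic solution of size $O(\omega^2)$.

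By construction, $\mathcal R=-\tilde\nu\cdot iPq+O(\epsilon)$ and $C_a(\Psi)=\mathrm{const}+O(\epsilon)$, also after differentiation. The invariance of $G$ gives $\langle\mathcal R,iP_a\Psi\rangle=-\omega\,\partial_\tau C_a(\Psi)=O(\epsilon)$. Hence $\tilde\nu=O(\epsilon)$, which proves Eq.~(\ref{approx}). Comparing with Eq.~(\ref{resp}), we also obtain
\begin{equation}
L\psi+\omega^2gDW(q)+\nu\cdot Pq=O(\omega^3),\qquad \nu=\omega^2(g-\bar g)\nu^*+O(\omega^3).
\label{first}
\end{equation}
If $g$ is constant, only the harmonic $n=0$ is present. Then $\nu=0$ and $\mathcal R=0$ exactly.

\subsection{Removal of the phase and position}

From now on $a$ runs over $0,\dots,d$, with $\nu_a=0$ for odd generators. The odd charges of $\Psi$ vanish. Let $\Pi_\tau$ be the orthogonal projector onto the complement $Y_\tau$ of all $P_a\Psi$ and $iP_a\Psi$. While $\dist(t)$ is small, the implicit function theorem gives a decomposition
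\begin{equation*}
\phi=e^{i\theta(t)\cdot P}(\Psi+\eta),\qquad \eta=w+b\cdot P\Psi,\qquad w\in Y_\tau ,
\end{equation*}
with $\|\eta\|_1$ comparable to $\dist(t)$. Put $\zeta_a=\dot\theta_a-\beta\delta_{a0}-\nu_a$. Then
\begin{equation}
i\dot\eta=DG(\Psi+\eta)-DG(\Psi)+\mathcal R+\zeta\cdot P(\Psi+\eta).
\label{eta}
\end{equation}
Differentiating the conditions $\langle iP_a\Psi,\eta\rangle=0$ gives $|\zeta|\lesssim\|\eta\|_1+\epsilon$. Conservation of $C_a(\phi)=C_a(\Psi)+\langle P_a\Psi,\eta\rangle+C_a(\eta)$ gives
\begin{equation}
|b(t)|\lesssim\Sigma(t)\equiv|b(0)|+\|\eta(0)\|_1^2+\|\eta(t)\|_1^2+\epsilon .
\label{b}
\end{equation}

Let $\mathcal L=D^2G(\Psi)$. By Sobolev's inequality, the nonlinear terms in Eq.~(\ref{eta}) are $O(\|\eta\|_1^2)$ in $L^2$. The projector $\Pi_\tau$ annihilates $\zeta\cdot P\Psi$ and $\dot b\cdot P\Psi$. Therefore $i\Pi_\tau\dot w=\Pi_\tau\mathcal Lw+O(\Sigma)$ in $L^2$. Write $w=Uv$, where $v\in Y$ and $U=\Pi_\tau|_Y$. Then
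\begin{equation}
\dot v=(\mathcal A_0+\mathcal V)v+O(\Sigma),\qquad \mathcal A_0=-iL_Y,\qquad
\mathcal A_0+\mathcal V=U^{-1}\Pi_\tau(-i\mathcal LU-\omega U').
\label{v}
\end{equation}
Let $\mathfrak V$ be the space of operators bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. The difference $\mathcal L-L$ is of first order, and $\Pi_\tau-\Pi$ has finite rank and an $H^5$ kernel. So $\mathcal V$ is analytic and $O(\omega^2)$ in $\mathfrak V$. Since $\mathcal L$ is symmetric, Eq.~(\ref{v}) without the source exactly conserves the symplectic form $\langle iUv_1,Uv_2\rangle$.

\subsection{Separation of the slow and fast modes}

Let $Y_0=\mathrm{span}\{z,y\}$, or $Y_0=\{0\}$ for the SV. Then $\mathcal A_0z=0$ and $\mathcal A_0y=z$. The symplectic complement $Y_f$ of $Y_0$ in $Y$ is invariant under $\mathcal A_0$, and it does not contain $z$. By Lemma 1, $\langle Lv,v\rangle^{1/2}$ is therefore equivalent to the $H^1$ norm on $Y_f$.

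In this inner product $\mathcal A_0$ is skew-adjoint. By the Lax-Milgram theorem, it is an isomorphism between the $H^1$ and $H^{-1}$ versions of $Y_f$. Thus $h=|\mathcal A_0|\ge\omega_1>0$. The complexified space splits into conjugate parts $Y_\pm$, on which $\mathcal A_0=\pm\jj h$. The norm $\langle Lh^{k-1}v,\bar v\rangle^{1/2}$ is equivalent to $\|v\|_k$ for $k=\pm1$, and hence, by interpolation, for $k=0$. Since $iv=L_Y\mathcal A_0^{-1}v$ on $Y_f$, the symplectic form is definite on $Y_+$:
\begin{equation}
\jj\langle iv,\bar v\rangle=\langle Lh^{-1}v,\bar v\rangle\asymp\|v\|_0^2,\qquad v\in Y_+ .
\label{Krein}
\end{equation}

We now decouple the three blocks $Y_+$, $Y_0$, $Y_-$. Let $\mathfrak X$ be the space of operators bounded on $H^k$ for $k=0,\pm1$. Take an off-diagonal $\mathcal F\in\mathfrak V$ and $|n|\omega\le c_0\le\omega_1/2$. The equation $[\mathcal A_0,X]-\jj n\omega X=\mathcal F$ is solved by
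\begin{equation*}
X_{+-}=-\jj\int_0^\infty e^{n\omega\sigma}e^{-h\sigma}\mathcal F_{+-}e^{-h\sigma}d\sigma,\qquad
X_{+0}=(\jj h-\jj n\omega)^{-1}\mathcal F_{+0}+(\jj h-\jj n\omega)^{-2}\mathcal F_{+0}\mathcal A_0 ,
\end{equation*}
and by the analogous formulas for the other blocks. Here we used $\mathcal A_0^2=0$ on $Y_0$. The semigroup $e^{-h\sigma}$ gains one derivative at the integrable cost $\sigma^{-1/2}$, so $\|X\|_{\mathfrak X}\lesssim\|\mathcal F\|_{\mathfrak V}$ uniformly in $n$.

Products of $\mathfrak X$ and $\mathfrak V$, in either order, lie in $\mathfrak V$. The contraction principle therefore gives a real, analytic, off-diagonal $X=O(\omega^2)$ satisfying
\begin{equation*}
[\mathcal A_0,X]-\omega X'=\big[XZ-(\mathcal V+\mathcal VX)_{\rm off}\big]_<,\qquad Z=(\mathcal V+\mathcal VX)_{\rm diag}.
\end{equation*}
Consequently,
\begin{equation}
(\mathcal A_0+\mathcal V)(1+X)-\omega X'=(1+X)(\mathcal A_0+Z)+O(\epsilon)\quad\text{in }\mathfrak V .
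\label{diag}
\end{equation}
The variable $u=(1+X)^{-1}v=u_++\bar u_++u_0$ obeys the block-diagonal equation $\dot u=(\mathcal A_0+Z)u+O(\Sigma)$, with the source in $L^2$.

Put $\Omega_\tau(u_1,u_2)=\langle iU(1+X)u_1,U(1+X)u_2\rangle$. Equation (\ref{diag}) and the conservation of the symplectic form give
\begin{equation}
\dot\Omega_\tau(u_1,u_2)+\Omega_\tau\big((\mathcal A_0+Z)u_1,u_2\big)+\Omega_\tau\big(u_1,(\mathcal A_0+Z)u_2\big)
=O(\epsilon)\big(\|u_1\|_1\|u_2\|_0+\|u_1\|_0\|u_2\|_1\big).
\label{Om}
\end{equation}
By Eq.~(\ref{Krein}), $\jj\Omega_\tau(u_+,\bar u_+)\asymp\|u_+\|_0^2$. By Eq.~(\ref{Om}), its time derivative is $O(\Sigma\|u_+\|_0)$. Hence
\begin{equation}
\|u_+(t)\|_0\lesssim\|u_+(0)\|_0+\int_0^t\Sigma\,dt_1 .
\label{fast}
\end{equation}

\subsection{The Hill equation}

This step is not needed for the SV. Write $u_0=\alpha z+\omega sy$. The coefficient of $y$ in the slow part of a vector $v$ is $\langle iz,v\rangle/m$. Since $Lz=0$, $U=1+O(\omega^2)$ and $X=O(\omega^2)$, Eq.~(\ref{v}) gives
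\begin{equation*}
\langle iz,Zz\rangle=-\langle z,(\mathcal L-L)z\rangle+O(\omega^3).
\end{equation*}

Apply a phase shift and a translation, both proportional to $s$, to the curve $q_s$, so that its tangent at $s=0$ becomes $z$. Call the new curve $\hat q_s$, and put $z_2=\partial_s^2\hat q_s|_{s=0}$. Differentiating $DS(\hat q_s)=0$ twice gives $D^3S(q)[z,z]=-Lz_2$. By Eq.~(\ref{first}),
\begin{align}
\langle z,(\mathcal L-L)z\rangle
&=-\langle L\psi,z_2\rangle+\big\langle z,(\omega^2gD^2W+\nu\cdot P)z\big\rangle+O(\omega^4)\notag\\
&=\partial_s^2(\omega^2gW+\nu\cdot C)(\hat q_s)\big|_{s=0}+O(\omega^3)=\omega^2mK(\tau)+O(\omega^3).
\label{stiff}
\end{align}
The last equality uses Eq.~(\ref{k01}) and the invariance of $W$ and $C$ under phase shifts and translations.

All entries of $Z$ are $O(\omega^2)$. Thus $\mathbf p=(\alpha,s)^T$ satisfies
\begin{equation}
\dot{\mathbf p}=\omega\left[\begin{pmatrix}0&1\\-K&0\end{pmatrix}+O(\omega)\right]\mathbf p+O(\Sigma/\omega),
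\label{slow}
\end{equation}
with a real, periodic matrix. The monodromy matrix of its homogeneous part differs from that of Eq.~(\ref{Hill}) by $O(\omega)$. Its determinant is much closer to $1$. Indeed, Eq.~(\ref{Om}) with $(u_1,u_2)=(z,y)$ gives $\mathrm{tr}\,Z_{00}=-\partial_t\ln\Omega_\tau(z,y)+O(\epsilon)$, and $\Omega_\tau(z,y)=m+O(\omega^2)$ is periodic. So the determinant is $1+O(\epsilon/\omega)$.

In the elliptic case, the multipliers are therefore complex conjugate, stay away from the real axis, and have modulus $1+O(\epsilon/\omega)$. The propagator of Eq.~(\ref{slow}) is then bounded uniformly in $\omega$ for $t\le1/\epsilon$. In the hyperbolic case, it is bounded by $Ce^{\Lambda\omega(t-t_1)}$, where the Floquet exponent $\Lambda$ has a positive limit as $\omega\to0$.

\subsection{The energy estimate and the end of the proof}

Let $\mathcal H=G(\Psi+\eta)-G(\Psi)-\langle DG(\Psi),\eta\rangle$. For small $\eta$,
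\begin{equation*}
c\|\eta\|_1^2-C\|\eta\|_0^2\le\mathcal H\le C\|\eta\|_1^2 .
\end{equation*}
Equation (\ref{eta}) and the invariance of $G$ give
\begin{equation*}
\dot{\mathcal H}=\omega\,\partial_\tau\mathcal H-\langle D\mathcal H,i\mathcal R\rangle+\langle DG(\Psi),i\zeta\cdot P\eta\rangle .
\end{equation*}
Here $\partial_\tau\mathcal H=O(\omega^2\|\eta\|_0\|\eta\|_1)$, and $DG(\Psi)=O(\omega^3)$ in $H^4$. Therefore
\begin{equation}
\|\eta(t)\|_1^2\lesssim\|\eta(0)\|_1^2+\|\eta(t)\|_0^2+\int_0^t\big(\omega^3\|\eta\|_0+\epsilon\big)\|\eta\|_1\,dt_1 .
\label{energy}
\end{equation}

\emph{Part (a).} As long as $\dist\le\delta^{1/2}$, we have $\Sigma\lesssim\delta$. Equations (\ref{b}), (\ref{fast}) and (\ref{slow}) give $\|\eta\|_0\lesssim\omega^{-1}(1+t)\delta$. Equation (\ref{energy}) then gives
\begin{equation*}
\dist(t)\lesssim\omega^{-1}(1+t)(1+\omega^3t)\,\delta .
\end{equation*}
For $\delta\le\omega^4$ and $t\le c\,\delta^{-1/4}$, the right-hand side is $O(\omega+c)\,\delta^{1/2}$. So $\dist(t)\le\delta^{1/2}/2$ if $c$ and $\omega$ are small, and the claim follows by continuity.

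\emph{Part (b).} Take $\eta(0)=U(\alpha_0z+\omega s_0y)$. Here $(\alpha_0,s_0)$ is an expanding eigenvector of the monodromy matrix of Eq.~(\ref{Hill}), and its length is a small fixed multiple of $\delta$. Then $b(0)=0$, and the homogeneous solution $\mathbf p_{\rm lin}$ of Eq.~(\ref{slow}) has size $\asymp\delta_t\equiv\delta e^{\Lambda\omega t}$.

Suppose that $\|\eta\|_1\le C_1\delta_t$ and $\delta_t\le c_2\omega^2$. Then $\Sigma\lesssim C_1^2\delta_t^2$. Equations (\ref{fast}) and (\ref{slow}) give
\begin{equation*}
\|u_+\|_0\lesssim\delta+C_1^2\delta_t^2/\omega,\qquad |\mathbf p-\mathbf p_{\rm lin}|\lesssim C_1^2\delta_t^2/\omega^2\le C_1^2c_2\,\delta_t .
\end{equation*}
Choose $C_1$ large, then $c_2$ small, and then $\omega$ small. Equation (\ref{energy}) improves the assumed bound to $C_1\delta_t/2$, so the estimates hold until $\delta_t=c_2\omega^2$. The $\alpha$-component of $\mathbf p_{\rm lin}$ cannot be small compared with $\delta_t$ over a whole period, because its $\tau$-derivative is $s+O(\omega\delta_t)$. Hence $\dist\gtrsim|\alpha|\gtrsim\omega^2$ at some time during the last period.

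\emph{Part (c).} Now $\mathcal H$ is exactly conserved, and Eq.~(\ref{b}) holds with $\epsilon=0$. For the SV, $\mathcal L$ is coercive on $Y_\tau$ by Lemma 1(i). In the other cases, write $w=U(\alpha z+w_1)$ with $w_1\perp z$. Equation (\ref{stiff}) gives
\begin{equation*}
\langle\mathcal Lw,w\rangle\ge(\omega^2mK-C\omega^3)\alpha^2-C\omega^2|\alpha|\,\|w_1\|_1+c\|w_1\|_1^2 ,
\end{equation*}
which is coercive for $K>0$ and small $\omega$. Thus $\|\eta\|_1^2\le C_\omega(\mathcal H+|b|^2)$ for small $\eta$. Together with Eq.~(\ref{b}), this proves the claim. $\square$

\section{Proof of Theorem 2}

In 1D, the rotation $e^{\vartheta\Gamma_1}$ preserves $E$ and the charges. Let $q$ now denote the SD, so that $q^\vartheta=e^{\vartheta\Gamma_1}q$. Let $y$ and $v_*=i\Gamma_1q+P_1q/\lambda$ be as in Lemma 1. Write
\begin{equation*}
\phi=e^{i\theta\cdot P}e^{\vartheta\Gamma_1}(q+\eta),\qquad \langle i\eta,P_aq\rangle=\langle i\eta,y\rangle=0 .
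\end{equation*}
These conditions determine $(\theta,\vartheta)$ locally, because $y\perp P_aq$ and $\langle i\Gamma_1q,y\rangle=m$. They also exclude the direction $z$. Hence
\begin{equation*}
S(\phi)-S(q)\ge c\|\eta\|_1^2-C\sum_a\langle P_aq,\eta\rangle^2 .
\end{equation*}
Charge conservation gives $|\langle P_aq,\eta\rangle|\lesssim\omega+\|\eta\|_1^2$. Moreover, $\partial_t(S+\omega^2gW)=\omega^3g'W$, and $S(\phi(0))-S(q)=O(\omega^2)$. It follows that $\|\eta\|_1^2\lesssim\omega^2(1+\tau)$ for $\tau\le1/\omega$.

Put $\zeta_a=\dot\theta_a-\beta\delta_{a0}$. The equation for $\eta$ is
\begin{equation*}
i\dot\eta=L\eta+(\zeta\cdot P-i\dot\vartheta\,\Gamma_1)(q+\eta)+O(\|\eta\|_1^2+\omega^2).
\end{equation*}
Pairing it with $P_aq$ and $y$ first gives $|\zeta|+|\dot\vartheta|\lesssim\|\eta\|_1+\omega^2$. Using this bound and $Ly=v_*$, the pairing with $y$ yields
\begin{equation*}
m\dot\vartheta=\langle v_*,\eta\rangle+O(\|\eta\|_1^2+\omega^2).
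\end{equation*}

Define $J(\phi)=\frac12\langle(i\Gamma_1+P_1/\lambda)\phi,\phi\rangle$ and $s=J/(m\omega)$. Since $J(q)=0$ and $DJ(q)=v_*$, we have $J=\langle v_*,\eta\rangle+O(\|\eta\|_1^2)$. This gives the first equation in (\ref{pend}). The quantity $J$ is conserved at $\gamma=1$, so
\begin{equation*}
\dot J=-\omega^2g\langle\Gamma_1\phi,DW(\phi)\rangle=-\omega^2g\,\partial_\vartheta W(q^\vartheta)+O(\omega^2\|\eta\|_1).
\end{equation*}
With Eq.~(\ref{W1}), this gives the second equation.

Let $\mathbf p$ be the deviation of $(\vartheta,s)$ from $(0,0)$ for the SD, or from $(-\pi/4,0)$ for the MM. By Eq.~(\ref{pend}), it solves the Hill system with a source $O(|\mathbf p|^3+\omega(1+\tau))$.

In case (a), $\mathbf p(0)=O(\omega)$. Duhamel's formula gives $|\mathbf p|\lesssim\omega(1+\tau)^2+\int_0^\tau|\mathbf p|^3$. Hence $|\mathbf p|\lesssim\omega^{1/3}$ for $\tau\le\omega^{-1/3}$.

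In case (b), take $\phi(0)=e^{\vartheta_0\Gamma_1}(q+\omega s_0y)$. Choose $(\vartheta_0,s_0)$ so that $\mathbf p(0)$ is an expanding eigenvector of length $C_1\omega$, up to $O(C_1^2\omega^3)$. Let $\Lambda$ be the Floquet exponent of Eq.~(\ref{Hill}). The linear solution has size $\asymp C_1\omega e^{\Lambda\tau}$, and Duhamel's formula bounds the correction by $C\omega e^{\Lambda\tau}+C(C_1\omega e^{\Lambda\tau})^3$. For large $C_1$, the linear solution dominates until it reaches a small constant independent of $\omega$. As in Section IV, the deviation of $\vartheta$ is comparable to this constant at some time during the last period. $\square$

\section{Conclusion}

Near $\gamma=1$, the response of spin-orbit-coupled solitons to slow nonlinearity management is decided by at most one soft mode, which survives the conservation of norm and momentum. In 1D this mode is the stripe phase. It accounts for the bistability region, the troughs and the tongue of Ref.~\cite{SM} through the single coefficient (\ref{kappa}). In 2D only the MM has such a mode. The SV does not, and it stays stable beyond $\gamma=1$, with or without the management.

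The results are asymptotic, and we have not computed the thresholds $\omega_*$, $\gamma_*$ and $N_*$. The theorems do not decide stability exactly on the band edges, and stability under nonconstant management is proved for long but finite times. In 2D, the restriction to norms near $N_T$ enters only through Lemmas 1 and 2. Verifying Lemma 1 at lower norms would extend Theorem 1 to them, with the coefficients given by Eq.~(\ref{k01}).

\end{document}
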